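\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmf}{Theorem \ref{Thm1}}
\newtheorem*{thms}{Theorem \ref{Thm2}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ob}{\mathcal{O}_{\bullet}}
\newcommand{\GS}{{}_G\mathit{Set}_{\mathcal{C}}}
\newcommand{\TS}{(\mathcal{C},\mathcal{O}_{\mathcal{C}},\mathcal{O}_{\bullet})}
\newcommand{\Tam}{\mathit{Tam}_{(\mathcal{C},\mathcal{O}_{\bullet})}}
\newcommand{\STam}{\mathit{STam}_{(\mathcal{C},\mathcal{O}_{\bullet})}}
\newcommand{\SMack}{\mathit{SMack}_{(\mathcal{C},\mathcal{O}_{\bullet})}}
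\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lift}{\mathrm{Lift}}

\numberwithin{equation}{section}

\begin{document}

\title{Tambarization of a Mackey functor by means of marks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any group $G$ with a Tambara system, Nakaoka constructed the free semi-Tambara functor on a semi-Mackey functor $M$. Its elements are $G$-sets labelled by elements of $M$. We give a short proof of his theorem in its full generality.

A labelled $G$-set is determined by its marks, which are finite sums in the monoid semi-rings of $M$. If marks are taken on all $G$-sets with finitely many orbits, then each structure morphism acts on them by a one-line formula, and the Tambara axioms become identities between finite sums. No lemma comparing two exponential diagrams is needed.
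\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

In equivariant algebra over a group $G$, semi-Mackey functors take the place of commutative monoids, and the Tambara functors of \cite{Tam} take the place of commutative rings. The counterpart of the monoid-ring is the \emph{Tambarization}, due to Nakaoka \cite{N}. For a semi-Mackey functor $M$ and a $G$-set $X$, he considers the set $\cS_M(X)$ of isomorphism classes of pairs $(A\to X,\ m\in M(A))$, where $A\to X$ has finite fibers. His main results \cite[Theorems 2.12 and 2.15]{N} are as follows. In both, $G$ is an arbitrary group and $\TS$ is an arbitrary Tambara system on it.

\begin{thmf}
The assignment $M\mapsto\cS_M$ is a functor
\[ \cS\colon\SMack\to\STam. \]
\end{thmf}

\begin{thms}
The functor $\cS$ is left adjoint to the functor $\mu$ which takes a semi-Tambara functor to its multiplicative part.
\end{thms}

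The work lies in showing that $\cS_M$ is a semi-Tambara functor. In \cite{N} this rests on three lemmas, stated without proof, which describe exponential diagrams under fibered products, base change and composition. The label $m$ is then followed through each of the resulting diagrams, and the functoriality of multiplicative transfers is left to the reader. For finite $G$, Strickland \cite[\S 11]{Str} also verifies the axioms by diagram arguments. One may instead appeal to the category of bispans \cite{Tam}, \cite{G-K}, but the same identities are then needed to construct that category.

In this article we replace these diagrams by counting. For a map $t\colon T\to X$ from a $G$-set with finitely many orbits, the \emph{mark} of $(A\to X,m)$ at $t$ is the formal sum of the labels $s^{\ast}m$ over all lifts $s\colon T\to A$ of $t$. It lies in the monoid semi-ring $\N[M(T)]$. We compute the effect of each operation on marks (Lemma \ref{LemFormula}), and show that marks detect isomorphism (Lemma \ref{LemDetect}). Each axiom then follows in a line or two. It is essential that $T$ may have several orbits. With this choice, a multiplicative transfer acts on marks through a \emph{homomorphism of semi-rings}, and no double cosets appear.

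Marks themselves are classical. They go back to Burnside \cite{Burn}, and labelled versions on single orbits occur as Boltje's mark morphism \cite{Boltje} and in the theory of Witt-Burnside rings \cite{D-S}, \cite{Elliott}. Lemma \ref{LemDetect} is Burnside's triangularity argument, and is also close to Lov\'asz's theorem on counting homomorphisms \cite{Lov}. For the Burnside functor of a finite group, Calle, Chan, Mehrle, Quigley, Spitz and Van Niel \cite[\S 3]{CCMQSV} put a Tambara structure on the target of the mark homomorphism, by checking double coset formulas. Our contribution is the use of marks to prove the axioms for $\cS_M$. The definition of $\cS_M$, the formula for the adjunction and the application in section \ref{SecWitt} are those of \cite{N}. The proofs of the two theorems use nothing beyond the definitions.

\bigskip

Monoids and semi-rings are commutative and unital. For a monoid $Q$, the basis element of $\N[Q]$ given by $q\in Q$ is written $\langle q\rangle$. Maps between $G$-sets are equivariant, $G_x$ is the stabilizer of $x$, and an \emph{orbit} is a non-empty transitive $G$-set.

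\begin{dfn}[\cite{B-B}]
A \emph{Mackey system} $(\cC,\cO)$ consists of a set $\cC$ of subgroups of $G$, stable under conjugation and finite intersection, and for each $H\in\cC$ a set $\cO(H)\subseteq\cC$ of finite index subgroups of $H$. One requires
\[ \cO(U)\subseteq\cO(H),\qquad \cO(gHg^{-1})=g\cO(H)g^{-1},\qquad U\cap V\in\cO(V) \]
whenever $U\in\cO(H)$, $g\in G$, and $V\in\cC$ is contained in $H$. All the systems we need also satisfy $H\in\cO(H)$, and we assume this.
\end{dfn}

Let $\GS$ be the category of $G$-sets whose stabilizers lie in $\cC$. It is closed under disjoint unions and fibered products. From now on, ``$G$-set'' means an object of $\GS$. An \emph{$\cO$-map} is a map $f$ with finite fibers such that $G_x\in\cO(G_{f(x)})$ for all $x$. These maps are stable under composition and pull-back, and they include injections and the fold maps $\nabla\colon X\amalg X\to X$.

\begin{dfn}
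A \emph{semi-Mackey functor} $M$ on $(\cC,\cO)$ assigns a monoid $M(X)$ to each $G$-set $X$. It has homomorphisms $f^{\ast}$ (\emph{restrictions}), contravariantly functorial in all maps $f$, and homomorphisms $f_{\ast}$ (\emph{transfers}), covariantly functorial in $\cO$-maps $f$. These satisfy two conditions.
\begin{enumerate}
\item[(M1)] $\zeta^{\ast}f_{\ast}=f'_{\ast}\zeta'^{\ast}$ for each $\cO$-map $f$ and each pull-back square
\begin{equation}\label{DiagPB}
\vcenter{\xymatrix{X_1\ar[r]^{\zeta'}\ar[d]_{f'}&X\ar[d]^{f}\\ Y_1\ar[r]_{\zeta}&Y.}}
\end{equation}
\item[(M2)] The restrictions give a bijection $M(\coprod_iX_i)\to\prod_iM(X_i)$ for every family $(X_i)$. In particular $M(\emptyset)$ is trivial.
\end{enumerate}
A morphism is a family of homomorphisms commuting with restrictions and transfers. We write $\mathit{SMack}_{(\cC,\cO)}$ for the resulting category.
\end{dfn}

\begin{rem}\label{RemStd}
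We will use two standard consequences of the axioms.

(1) \emph{If $f$ is an isomorphism, then $f_{\ast}f^{\ast}=\id$.} This is (M1) for the square whose sides are $f,f,\id,\id$.

(2) \emph{A family of set maps $M(X)\to M'(X)$ commuting with restrictions and transfers is a morphism.} It suffices to describe the monoid structure by restrictions and transfers. The unit is the transfer of the only element of $M(\emptyset)$. For $a,b\in M(X)$, let $c\in M(X\amalg X)$ be the unique element with $\iota_1^{\ast}c=a$ and $\iota_2^{\ast}c=b$, where $\iota_1,\iota_2$ are the inclusions. By (M1) we have $c=\iota_{1\ast}(a)\,\iota_{2\ast}(b)$, and hence $ab=\nabla_{\ast}c$.
\end{rem}

\section{Tambarization of a Mackey functor}

\subsection{Review on Tambara functors}

\begin{dfn}[\cite{N_Tam}, \cite{N}]
Let $\widetilde{\cC}$ be a set of subsets of $G$ stable under left and right translations, finite unions and finite intersections. Let $\cC$ consist of the subgroups in $\widetilde{\cC}$, and let $\cO_{\cC}(H)$ consist of all members of $\cC$ of finite index in $H$. A \emph{Tambara system} is a triplet $\TS$, where $(\cC,\Ob)$ is any Mackey system with $H\in\Ob(H)$ for all $H\in\cC$.
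\end{dfn}

We fix such a system. The $\cO_{\cC}$-maps are exactly the maps with finite fibers.

Let $\eta\colon X\to Y$ be an $\Ob$-map, and let $p\colon A\to X$ have finite fibers. Let $Y'$ be the set of all $(y,\sigma)$, where $y\in Y$ and $\sigma$ is a set-theoretic section of $p$ over $\eta^{-1}(y)$, with the action $g(y,\sigma)=(gy,g\sigma g^{-1})$. The stabilizer of $(y,\sigma)$ lies between $G_y$ and $K=G_y\cap\bigcap_xG_{\sigma(x)}\in\cC$. The index $[G_y:K]$ is finite, since $(\eta p)^{-1}(y)$ is finite. So this stabilizer is a finite union of cosets of $K$, and belongs to $\cC$.

Put $X'=X\times_YY'$. An \emph{exponential diagram} is a diagram isomorphic to
\begin{equation}\label{DiagExp}
\vcenter{\xymatrix{X\ar[d]_{\eta}&A\ar[l]_{p}&X'\ar[l]_{\lambda}\ar[d]^{\rho}\\ Y&&Y',\ar[ll]^{\pi}}}
\end{equation}
where $\pi$ and $\rho$ are the projections and $\lambda(x,(y,\sigma))=\sigma(x)$. Here $\pi$ has finite fibers and $\rho$ is an $\Ob$-map.

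For maps $t\colon T\to X$ and $p\colon A\to X$, write
\[ \Lift(t,p)=\{s\colon T\to A\mid ps=t\}. \]
We call $(t',r)$ a \emph{pull-back of $t\colon T\to Y$ along $\eta$} if the following square is a pull-back.
\[ \xymatrix{T'\ar[r]^{t'}\ar[d]_{r}&X\ar[d]^{\eta}\\ T\ar[r]_{t}&Y} \]
The only fact about exponential diagrams that we need is their defining property.

\begin{lem}\label{LemExp}
Given \eqref{DiagExp}, let $(t',r)$ be a pull-back of a map $t\colon T\to Y$ along $\eta$. For $v\in\Lift(t,\pi)$, define $v'\colon T'\to X'$ by $p\lambda v'=t'$ and $\rho v'=vr$. Then $(v',r)$ is a pull-back of $v$ along $\rho$, and
\[ \Lift(t,\pi)\to\Lift(t',p),\qquad v\mapsto\lambda v' \]
is a bijection.
\end{lem}
\begin{proof}
The first assertion is the pasting law for pull-backs. For the second, an element of either side is an equivariant choice of a point of $p^{-1}(x)$ for each $\tau\in T$ and each $x\in\eta^{-1}(t(\tau))$.
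\end{proof}

\begin{dfn}[\cite{Tam}, \cite{N_Tam}]
A \emph{semi-Tambara functor} $R$ assigns a semi-ring $R(X)$ to each $G$-set $X$, with operations $f^{\ast},f_+,f_{\bullet}$ such that:
\begin{enumerate}
\item[(i)] the additive monoids, with $f^{\ast}$ and $f_+$, form a semi-Mackey functor on $(\cC,\cO_{\cC})$;
\item[(ii)] the multiplicative monoids, with $f^{\ast}$ and $f_{\bullet}$, form a semi-Mackey functor $\mu R$ on $(\cC,\Ob)$;
\item[(iii)] $\eta_{\bullet}p_+=\pi_+\rho_{\bullet}\lambda^{\ast}$ for every exponential diagram \eqref{DiagExp}.
\end{enumerate}
A morphism is a family of maps which is a morphism for both (i) and (ii). This defines the category $\STam$. Its full subcategory $\Tam$ of \emph{Tambara functors} consists of those $R$ for which every $R(X)$ is a ring.
\end{dfn}

\subsection{Mark Lemmas}

Fix $M$ in $\SMack$. A \emph{pair over $X$} is $(p,m)$, where $p\colon A\to X$ has finite fibers and $m\in M(A)$. It is \emph{isomorphic} to $(q\colon B\to X,\,n)$ if some isomorphism $f\colon A\to B$ satisfies $qf=p$ and $f^{\ast}n=m$. By (M2), pairs over $\coprod_iX_i$ and their isomorphisms are the same as families of pairs over the $X_i$ and their isomorphisms.

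\begin{dfn}[\cite{N}]\label{DefOp}
Let $\cS_M(X)$ be the set of isomorphism classes of pairs over $X$. Put $0=(\emptyset\to X,1)$ and $1=(\id_X,1)$. For $\alpha=(p,m)$ and $\beta=(q,n)$ as above, put
\begin{align*}
\alpha+\beta&=(A\amalg B\to X,\ (m,n)),\\
\alpha\beta&=(A\times_XB\to X,\ \pr_A^{\ast}m\cdot\pr_B^{\ast}n),\\
\zeta^{\ast}\alpha&=(A\times_XY\to Y,\ \pr_A^{\ast}m)&&\text{for any }\zeta\colon Y\to X,\\
\xi_+\alpha&=(\xi p,\ m)&&\text{for }\xi\colon X\to Y\text{ with finite fibers},\\
\eta_{\bullet}\alpha&=(\pi,\ \rho_{\ast}\lambda^{\ast}m)&&\text{for an $\Ob$-map }\eta\colon X\to Y.
\end{align*}
The first line uses (M2), and the last uses the notation of \eqref{DiagExp}.
\end{dfn}

A \emph{test map} is a map $t\colon T\to X$ such that $T$ has finitely many orbits (possibly none). If $p$ has finite fibers, then $\Lift(t,p)$ is finite, since a lift is determined by its values at orbit representatives. If $(t',r)$ is a pull-back of a test map along an $\Ob$-map, then $r$ is an $\Ob$-map, and so $t'$ is again a test map. The monoid homomorphism $r_{\ast}$ then extends linearly to a homomorphism of semi-rings
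\[ r_{\ast}\colon\N[M(T')]\to\N[M(T)]. \]

\begin{dfn}
The \emph{mark} of $\alpha=(p,m)$ at a test map $t\colon T\to X$ is
\[ \chi_t(\alpha)=\sum_{s\in\Lift(t,p)}\langle s^{\ast}m\rangle\ \in\ \N[M(T)]. \]
It depends only on the isomorphism class of $\alpha$.
\end{dfn}

\begin{lem}\label{LemFormula}
In the notation of Definition \ref{DefOp}, let $t$ be a test map from $T$ to $X$ in {\rm (a)}, and from $T$ to $Y$ in {\rm (b)--(d)}.
\begin{enumerate}
\item[(a)] $\chi_t$ preserves $1$ and products. If $T$ is an orbit, it also preserves $0$ and sums.
\item[(b)] $\chi_t(\zeta^{\ast}\alpha)=\chi_{\zeta t}(\alpha)$.
\item[(c)] $\chi_t(\xi_+\alpha)=\sum_{u\in\Lift(t,\xi)}\chi_u(\alpha)$.
\item[(d)] $\chi_t(\eta_{\bullet}\alpha)=r_{\ast}\chi_{t'}(\alpha)$ for any pull-back $(t',r)$ of $t$ along $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The map $t$ has exactly one lift along $\id_X$. A lift to $A\times_XB$ consists of lifts $s_1,s_2$ to $A,B$, and it contributes $\langle s_1^{\ast}m\rangle\langle s_2^{\ast}n\rangle$. An orbit has no map to $\emptyset$, and a map from an orbit to $A\amalg B$ lands in exactly one summand.

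(b) Composition with $\pr_A$ identifies lifts of $t$ to $A\times_XY$ with lifts of $\zeta t$ to $A$.

(c) Group the elements $s\in\Lift(t,\xi p)$ according to $u=ps$.

(d) By Lemma \ref{LemExp} and (M1),
\[ \chi_t(\eta_{\bullet}\alpha)=\sum_{v\in\Lift(t,\pi)}\langle v^{\ast}\rho_{\ast}\lambda^{\ast}m\rangle=\sum_{v\in\Lift(t,\pi)}\langle r_{\ast}(\lambda v')^{\ast}m\rangle=r_{\ast}\chi_{t'}(\alpha).\qedhere \]
\end{proof}

\begin{lem}\label{LemDetect}
Let $\alpha,\beta$ be pairs over $X$. If $\chi_t(\alpha)=\chi_t(\beta)$ for every map $t$ from an orbit to $X$, then $\alpha\cong\beta$.
\end{lem}
\begin{proof}
Write $\alpha=(p\colon A\to X,m)$ and $\beta=(q\colon B\to X,n)$. By (M2) we may treat the orbits of $X$ separately, so assume that $X$ is an orbit. Then $A\amalg B$ has finitely many orbits, and we use induction on their number. If there are none, then $\alpha=\beta=0$.

Otherwise choose an orbit $O$ of $A\amalg B$ whose fibers over $X$ have the least cardinality. By symmetry, assume $O\subseteq A$, and put $t=p|_O$. The inclusion of $O$ contributes $\langle m|_O\rangle$ to $\chi_t(\alpha)=\chi_t(\beta)$. Hence there is $s\in\Lift(t,q)$ with $s^{\ast}n=m|_O$. The image of $s$ is an orbit of $B$, so by the choice of $O$ the surjection $O\to s(O)$ is bijective. Therefore
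\[ \alpha\cong(t,m|_O)+\alpha',\qquad\beta\cong(t,m|_O)+\beta', \]
where $\alpha'$ and $\beta'$ are obtained by deleting $O$ and $s(O)$. Addition in a monoid semi-ring is cancellative, so by (a) the pairs $\alpha'$ and $\beta'$ have the same marks on orbits. By induction they are isomorphic, and so are $\alpha$ and $\beta$.
\end{proof}

\subsection{Tambarization of a Mackey functor}

\begin{prop}\label{PropMain}
The operations of Definition \ref{DefOp} make $\cS_M$ a semi-Tambara functor.
\end{prop}
\begin{proof}
By Lemma \ref{LemDetect}, it suffices to check each identity after applying $\chi_t$, where the source $T$ of $t$ is an orbit. We do so using (a)--(d) of Lemma \ref{LemFormula}. These formulas show in particular that the operations are well defined on isomorphism classes. Condition (M2) for $\cS_M$ was noted before Definition \ref{DefOp}.

\smallskip
\noindent\underline{Semi-ring structure}
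\smallskip

By (a), the marks on orbits embed $\cS_M(X)$ in a product of semi-rings, preserving $0$, $1$, sums and products. So $\cS_M(X)$ is a semi-ring. Combined with (a), formula (b) shows that $\zeta^{\ast}$ is a semi-ring homomorphism, (c) shows that $\xi_+$ preserves $0$ and sums, and (d) shows that $\eta_{\bullet}$ preserves $1$ and products.

\smallskip
\noindent\underline{Functoriality}
\smallskip

This holds for $\xi_+$ by definition, and for $\zeta^{\ast}$ by (b). Formula (d) with $(t',r)=(t,\id)$ gives $\id_{\bullet}=\id$. For composable $\Ob$-maps $\eta$ and $\theta$, let $(t',r)$ be a pull-back of $t$ along $\theta$, and $(t'',r')$ a pull-back of $t'$ along $\eta$. Then $(t'',rr')$ is a pull-back of $t$ along $\theta\eta$, so
\[ \chi_t(\theta_{\bullet}\eta_{\bullet}\alpha)=r_{\ast}r'_{\ast}\chi_{t''}(\alpha)=\chi_t((\theta\eta)_{\bullet}\alpha). \]

\smallskip
\noindent\underline{Mackey conditions}
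\smallskip

Consider a pull-back \eqref{DiagPB} and $t\colon T\to Y_1$. If $f$ has finite fibers, then $u\mapsto\zeta'u$ is a bijection $\Lift(t,f')\to\Lift(\zeta t,f)$, so
\[ \chi_t(f'_+\zeta'^{\ast}\alpha)=\sum_{u\in\Lift(t,f')}\chi_{\zeta'u}(\alpha)=\chi_{\zeta t}(f_+\alpha)=\chi_t(\zeta^{\ast}f_+\alpha). \]
If $f$ is an $\Ob$-map, let $(t',r)$ be a pull-back of $t$ along $f'$. Then $(\zeta't',r)$ is a pull-back of $\zeta t$ along $f$, so
\[ \chi_t(f'_{\bullet}\zeta'^{\ast}\alpha)=r_{\ast}\chi_{\zeta't'}(\alpha)=\chi_{\zeta t}(f_{\bullet}\alpha)=\chi_t(\zeta^{\ast}f_{\bullet}\alpha). \]

\smallskip
\noindent\underline{Distributive law}
\smallskip

Given \eqref{DiagExp}, take $\alpha\in\cS_M(A)$ and $t\colon T\to Y$. By Lemma \ref{LemExp} and the additivity of $r_{\ast}$,
\[ \chi_t(\pi_+\rho_{\bullet}\lambda^{\ast}\alpha)=\sum_{v\in\Lift(t,\pi)}r_{\ast}\chi_{\lambda v'}(\alpha)=r_{\ast}\sum_{s\in\Lift(t',p)}\chi_s(\alpha)=\chi_t(\eta_{\bullet}p_+\alpha).\qedhere \]
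\end{proof}

\begin{thm}\label{Thm1}
The assignment $M\mapsto\cS_M$ is a functor
\[ \cS\colon\SMack\to\STam. \]
\end{thm}
\begin{proof}
For a morphism $\varphi\colon M\to M'$, put $\cS_{\varphi}(p,m)=(p,\varphi(m))$. In Definition \ref{DefOp}, the $G$-sets do not depend on the labels, and the labels are formed by units, products, restrictions, transfers and (M2). All of these are respected by $\varphi$, so $\cS_{\varphi}$ is a morphism. Identities and compositions are clearly preserved.
\end{proof}

\subsection{Adjoint property}

\begin{thm}\label{Thm2}
The functor $\cS$ is left adjoint to
\[ \mu\colon\STam\to\SMack. \]
\end{thm}
\begin{proof}
Define $\varepsilon\colon M(X)\to\cS_M(X)$ by $\varepsilon(m)=(\id_X,m)$. This is natural in $M$ and commutes with restrictions. It takes $\eta_{\ast}$ to $\eta_{\bullet}$, since for $p=\id$ we may take $\pi=\id$, $\lambda=\id$ and $\rho=\eta$ in \eqref{DiagExp}. By Remark \ref{RemStd}(2), it is a morphism $M\to\mu\cS_M$.

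Let $R$ be a semi-Tambara functor and $\varphi\colon M\to\mu R$ a morphism. We must show that exactly one morphism $\psi\colon\cS_M\to R$ satisfies $\psi\varepsilon=\varphi$. Since $(p,m)=p_+\varepsilon(m)$, the only candidate is
\[ \psi(p,m)=p_+\varphi(m). \]
This is well defined: if $f$ is an isomorphism from $(p,m)$ to $(q,n)$, then Remark \ref{RemStd}(1) gives $p_+\varphi(m)=q_+f_+f^{\ast}\varphi(n)=q_+\varphi(n)$. Clearly $\psi\varepsilon=\varphi$. In the notation of Definition \ref{DefOp}, the axioms for $R$ give
\begin{align*}
\xi_+p_+\varphi(m)&=(\xi p)_+\varphi(m),\\
\zeta^{\ast}p_+\varphi(m)&=(\pr_Y)_+\varphi(\pr_A^{\ast}m),\\
\eta_{\bullet}p_+\varphi(m)&=\pi_+\rho_{\bullet}\lambda^{\ast}\varphi(m)=\pi_+\varphi(\rho_{\ast}\lambda^{\ast}m).
\end{align*}
Thus $\psi$ commutes with $\xi_+$, $\zeta^{\ast}$ and $\eta_{\bullet}$. By Remark \ref{RemStd}(2), applied to the additive and to the multiplicative parts, $\psi$ is a morphism.
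\end{proof}

To pass from semi-rings to rings we quote, as \cite{N} does, the following general fact \cite[Theorem 5.16 and Proposition 5.17]{N_Tam}, due to \cite{Tam} for finite $G$. The inclusion $\Tam\to\STam$ has a left adjoint $\gamma$, and $(\gamma R)(X)$ is the ring completion of $R(X)$. Composing the two adjunctions gives:

\begin{cor}\label{CorT}
The functor $\cT=\gamma\circ\cS\colon\SMack\to\Tam$ is left adjoint to the functor taking the multiplicative part of a Tambara functor.
\end{cor}

\section{Relation with the Witt-Burnside construction}\label{SecWitt}

For completeness, we recall how the application in \cite[\S 3.2]{N} follows. Let $G$ be finite, let $\cC$ contain all subgroups, and let $\Ob=\cO_{\cC}$. Evaluation at $G/e$, from Tambara functors to rings with a $G$-action, has a left adjoint $L_G$. For a ring $k$ with the trivial action, put $\W(k)=L_G(k)$. Brun \cite[Theorem B]{Brun} proved that $\W(k)(G/H)$ is isomorphic to the Witt-Burnside ring $\W_H(k)$ of \cite{D-S}.

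For a monoid $Q$, define a semi-Mackey functor $\cL_Q$ by $\cL_Q(G/H)=Q$, with $\res^H_K(q)=q^{[H:K]}$, and with identities as transfers and conjugations. Its Mackey formula is the count of $K\backslash H$ by orbits under a subgroup of $H$.

\begin{cor}[\cite{N}]
There is an isomorphism of Tambara functors $\cT(\cL_Q)\cong\W(\Z[Q])$, natural in $Q$.
\end{cor}
\begin{proof}
A morphism $\cL_Q\to M$ has components $\tr^H_e\circ\theta$, where $\theta\colon Q\to M(G/e)^G$ is its component at $G/e$. Conversely, for any homomorphism $\theta\colon Q\to M(G/e)^G$, these maps commute with transfers and conjugations. They also commute with restrictions, because $\res^H_K\tr^H_e(x)=\tr^K_e(x)^{[H:K]}$ for $G$-fixed $x$. By Corollary \ref{CorT} we obtain, naturally in $Q$ and in a Tambara functor $R$,
\[ \Hom(\cT(\cL_Q),R)\cong\Hom_{\mathit{Mon}}(Q,R(G/e)^G)\cong\Hom(\W(\Z[Q]),R). \]
Yoneda's lemma completes the proof.
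\end{proof}

\end{document}
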